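\documentclass[onecolumn, amsmath, amssymb, aps, nofootinbib]{revtex4-2}

\begin{document}

\title{Exact Solution and Classification of Bound Causal Geodesics\\ in Cylindrically Symmetric Vacuum Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The geodesic equations of the Levi-Civita spacetime are known to reduce to quadrature, and the planar orbits have been labelled by means of a weak-field approximation. In this article, we classify the bound timelike and null geodesics exactly, throughout the range $0<\sigma<1/4$ of the mass parameter in which the radius can oscillate. For planar massive particles and for photons, we evaluate the quadratures by hypergeometric series that converge on the whole orbit, and we prove that the orbit is never elementary. We show that the planar apsidal angle is strictly monotone in the energy and in the angular momentum. This determines which closed orbits occur at a given energy, and shows that each occurs once. The orbital frequencies determine a planar orbit uniquely, and we find their exact range. For $\sigma\le1/16$ they determine every three-dimensional massive particle orbit as well, so there is no isofrequency pairing.

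\begin{description}
\item[Keywords]{Levi-Civita Spacetime, Cosmic String, Geodesics, Apsidal Angle, Isofrequency Pairing}
\end{description}
\end{abstract}

\maketitle

\section{Introduction}

Cosmic strings \cite{kibble} are the main physical reason to study gravitating lines in general relativity. The vacuum outside a static, straight line source is the Levi-Civita spacetime \cite{lc,dasilva}. With $s=2\sigma$, its metric is
\begin{equation}
ds^2=-\xi^{2s}dt^2+\xi^{2s^2-2s}\big[(1-s)^2P^2d\xi^2+dz^2\big]+P^2\xi^{2-2s}d\phi^2 ,
\label{metric}
\end{equation}
where $\sigma\in(0,1/2)$ is the mass parameter and $P>0$ fixes the conicity. The circumferential radius is $\rho=P\xi^{1-s}$.

Special geodesics of this metric and its relatives have a long history. Timelike circular geodesics exist only for $\sigma<1/4$ \cite{gautreau,dasilva}. Herrera and Santos studied motion in the Lewis spacetime \cite{herrera}, and Brito \textit{et al.} in the Linet-Tian spacetime \cite{brito}. In 2026, Tyc and \v{Z}ofka surveyed the radial, azimuthal and axial geodesics of the latter \cite{tyc}. The work closest to ours is that of Dip, Anjum, Ahmed and Zumarradah \cite{dip}, who reduced all causal geodesics of (\ref{metric}) to quadrature. They evaluated the integrals in closed form when the radial equation has two terms, which excludes the oscillating orbits, and they noted that no elementary solution for the planar orbits had been found. Following Levin and Perez-Giz \cite{levin}, they labelled planar orbits by petal and winding numbers, using a precessing-ellipse approximation for $\sigma\ll1$.

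A quadrature does not tell us which labels occur, or whether two orbits can share their labels. The second question has a surprising answer for black holes, where distinct orbits can have identical frequencies \cite{warburton}. For Newtonian logarithmic and power-law potentials, the apsidal angle was proved to be monotone by Castelli \cite{castelli} and Rojas \cite{rojas}. We know of no such result for the Levi-Civita spacetime.

In this article, we answer these questions without approximation. Theorems 1 and 2 give the planar and the null orbits as convergent series and show that they are not elementary. Theorem 3 puts all oscillating causal geodesics in bijection with an explicit set of labels. Our main results, Theorems 4 and 5, invert the relation between the constants of motion and the frequencies. Theorem 4 covers planar orbits for all $\sigma<1/4$, and Theorem 5 covers three-dimensional orbits for $\sigma\le1/16$. Both use Schaaf's criterion for period functions \cite{schaaf}, which was applied to apsidal angles in \cite{rojas} and to oscillators with two power-law forces in \cite{mrv}.

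\section{Motion in Cylindrically Symmetric Spacetimes}

\subsection{Equations of Motion}

As in \cite{dip}, let $\Delta>0$, $A$ and $B$ be the energy, the angular momentum and the axial momentum. Reflections allow us to take $A,B\ge0$. Let $M=1$ for a massive particle and $M=0$ for a photon, and let $\tau$ be the affine parameter. We put $e^x=\xi^2$, $K=(1-s)P/2$, and
\begin{align}
(q^0,q^1,q^2,q^3)&=(t,\;P\phi,\;M\tau,\;z),\nonumber\\
(k_0,k_1,k_2,k_3)&=(\Delta,\;A/P,\;M,\;B),\\
(a_0,a_1,a_2,a_3)&=\big((1-s)^2,\;s^2,\;1-s+s^2,\;1\big).\nonumber
\end{align}
The normalization of the four-velocity reads $K^2e^{2a_2x}(dx/d\tau)^2=F$, and the quadratures of \cite{dip} become
\begin{equation}
dq^j=Kk_j\,\frac{e^{a_jx}\,dx}{\sqrt F},\qquad F=F_0-F_1-F_2-F_3,\qquad F_j=k_j^2e^{a_jx}.
\label{quad}
\end{equation}
The radial speed $v$ measured by static observers satisfies
\begin{equation}
v^2=G:=F/F_0=1-w_1e^{-\alpha x}-w_2e^{b_2x}-w_3e^{b_3x},
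\label{G}
\end{equation}
where $w_j=k_j^2/\Delta^2$, $\alpha=1-2s$, $b_2=s$ and $b_3=s(2-s)$.

We call a geodesic \emph{oscillating} if $x$ moves between two simple zeros $x_-<x_+$ of $F$. Section III shows that this requires $s<1/2$, in which case $a_1<a_0<a_2<a_3$. An \emph{orbit} is an oscillating geodesic, taken up to translations and reflections of the coordinates and, for photons, up to rescaling of $\tau$. Its periods are
\begin{equation}
(\Pi_0,\Pi_1,\Pi_3)=(T,P\Phi,Z),\qquad \Pi_j=Kk_j\oint e^{a_jx}F^{-1/2}dx .
\label{periods}
\end{equation}
Here $\oint$ runs along a thin complex loop around $[x_-,x_+]$, oriented so that it equals $2\int_{x_-}^{x_+}$ when the latter converges. Thus $T$ is the radial period, $\Phi$ is the apsidal angle, and $Z$ is the axial advance per period.

\subsection{Series Solution to the Geodesic Equations}

For a planar massive particle ($B=0$) or a photon ($M=0$), equation (\ref{G}) has the form $G=1-w_1e^{-\alpha x}-we^{bx}$. Its maximum $v_*^2$ is given by
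\begin{equation}
1-v_*^2=(\alpha+b)\,(w_1/b)^{b/(\alpha+b)}(w/\alpha)^{\alpha/(\alpha+b)} .
\label{vstar}
\end{equation}
The speed rises from $0$ to $v_*$ on the inner part of an outgoing arc and falls back to $0$ on the outer part. The series of \cite{dip} are in powers of the radius and have denominators that can vanish. Using $v$ as the parameter avoids this. Define
\begin{equation}
\mathcal K(\nu;\alpha,w_1;b,w;v)=\frac{2v}{\alpha}\sum_{l=0}^\infty\binom{r_l+l}{l}w_1^{r_l}w^l\,
{}_2F_1\Big(\tfrac12,r_l+l+1;\tfrac32;v^2\Big),\qquad r_l=\frac{\nu+lb}{\alpha}.
\end{equation}

\textbf{Theorem 1.} \emph{Consider an orbit with $B=0$ or $M=0$, and put $\nu_j=a_j-a_0/2$. On the inner and outer parts of an outgoing arc, respectively,}
\begin{subequations}
\label{series}
\begin{align}
q^j(v)-q^j(x_-)&=\frac{Kk_j}{\Delta}\,\mathcal K(\nu_j;\alpha,w_1;b,w;v),\\
q^j(x_+)-q^j(v)&=\frac{Kk_j}{\Delta}\,\mathcal K(-\nu_j;b,w;\alpha,w_1;v).
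\end{align}
\end{subequations}
\emph{Both series converge absolutely and uniformly on $0\le v\le v_*$. The period $\Pi_j$ is twice the sum of the two right-hand sides at $v=v_*$.}

To prove this, put $h=1-v^2$, $\theta=1+b/\alpha$, $y=w\,w_1^{b/\alpha}h^{-\theta}$ and $X=he^{\alpha x}/w_1$. Equation (\ref{G}) becomes $X=1+yX^\theta$, and the inner part corresponds to the root that equals $1$ at $y=0$. For this root, Lagrange inversion gives the classical expansions \cite{gkp}
\begin{equation}
\frac{X^{r+1}}{\theta+(1-\theta)X}=\sum_{l\ge0}\binom{r+\theta l}{l}y^l,\qquad
\ln X=\sum_{l\ge1}\binom{\theta l}{l}\frac{y^l}{\theta l}.
\label{lagrange}
\end{equation}
They hold for $y<(\theta-1)^{\theta-1}\theta^{-\theta}$, which is the condition $v<v_*$. Differentiating (\ref{G}), we find
\[
\frac{e^{\nu x}dx}{v}=\frac2\alpha\,w_1^{r_0}h^{-r_0-1}\frac{X^{r_0+1}}{\theta+(1-\theta)X}\,dv .
\]
We insert (\ref{lagrange}) and use $\int_0^v(1-v^2)^{-c}dv=v\,{}_2F_1(\frac12,c;\frac32;v^2)$, which yields (\ref{series}a). All but finitely many terms are positive and increase with $v$, and the integral up to $v_*$ is finite. Monotone convergence therefore gives absolute and uniform convergence up to and including $v_*$. The substitution $x\to-x$ gives (\ref{series}b). $\square$

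The second series in (\ref{lagrange}), together with its image under $x\to-x$, gives the radius as a function of $v$. The whole geodesic follows by reflection at the turning points.

\subsection{Absence of Elementary Solution}

A function is elementary if it can be built by finitely many algebraic operations, exponentials and logarithms. This includes real powers and inverse trigonometric functions.

\textbf{Theorem 2.} \emph{For every $\sigma\in(0,1/4)$, on every orbit with $B=0$ or $M=0$, the angle $\phi$ is not an elementary function of $\rho$. The same holds for massive particles with any given $\Delta$ and $B$, for all but countably many values of $A$.}

Appendix A proves the conclusion whenever all complex zeros of $F$ are simple, so it remains to check this hypothesis. If $B=0$ or $M=0$, a multiple zero requires $w_1e^{-\alpha x}=b/(\alpha+b)$ and $we^{bx}=\alpha/(\alpha+b)$. Taking moduli and using (\ref{vstar}) gives $v_*=0$, which is impossible for an oscillating geodesic. In general, a multiple zero makes $k_1^2$ a critical value of the nonconstant entire function $e^{-a_1x}(F_0-F_2-F_3)$, and there are only countably many such values. $\square$

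\section{Boundedness of Orbits}

If $M=B=0$, then $G$ is monotone or constant and there is no oscillation. Otherwise $G\to-\infty$ as $x\to\infty$, so the radius is bounded above, as was observed for planar massive particles in \cite{dip}. An inner turning point needs two more conditions. If $A=0$ or $\sigma\ge1/4$, then $G$ is strictly decreasing and the geodesic reaches the axis. If $A>0$ and $\sigma<1/4$, then $G$ is strictly concave and tends to $-\infty$ at both ends, so the geodesic either oscillates or has constant radius. From now on we assume $0<\sigma<1/4$.

We shall use Descartes' rule: a real exponential sum has at most as many real zeros, counted with multiplicity, as its coefficients have sign changes when ordered by exponent \cite{polya}.

Fix $x_-<x_+$. For $i=2,3$, there is exactly one function
\begin{equation}
G_i=1-w_1^{(i)}e^{-\alpha x}-w^{(i)}e^{b_ix}
\end{equation}
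vanishing at $x_\pm$, and solving the two linear equations shows that $w_1^{(i)},w^{(i)}>0$. The function $G_2$ describes a planar massive particle, and $G_3$ a photon. If $G$ in (\ref{G}) vanishes at $x_\pm$, subtracting a suitable multiple of $G_3$ leaves a multiple of $G_2$. Hence the orbits with these turning points are exactly
\begin{equation}
G=(1-u)G_2+uG_3,\qquad 0\le u\le1 .
\label{mix}
\end{equation}

Each of $G_3-G_2$ and $G_3/w_1^{(3)}-G_2/w_1^{(2)}$ has at most three terms and two zeros, and its last two coefficients have signs $(+,-)$. By Descartes' rule the full pattern is $(-,+,-)$. Therefore, on $(x_-,x_+)$,
\begin{equation}
G_3>G_2,\qquad \frac{G_3}{w_1^{(3)}}>\frac{G_2}{w_1^{(2)}},\qquad w^{(3)}e^{b_3x}<w^{(2)}e^{b_2x}.
\label{compare}
\end{equation}
For the last inequality, note that the first sign pattern gives $w_1^{(3)}>w_1^{(2)}$. The inequality then holds at $x_+$, where both $G_i$ vanish, and it persists for smaller $x$ because $b_3>b_2$.

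\section{Classification of Orbits}

\subsection{Background of the Classification Scheme}

We replace the approximate eccentricity and precession parameter of \cite{dip} by the exact quantities
\begin{equation}
\epsilon=\frac{\rho_+-\rho_-}{\rho_++\rho_-}=\tanh\frac{(1-s)(x_+-x_-)}{4},\qquad \gamma=\frac{2\pi}{\Phi}.
\end{equation}
A planar orbit closes with $m$ petals and winding number $n$ exactly when $\gamma=m/n$ in lowest terms.

The periods are unchanged when all $k_j$ are multiplied by the same number. They also obey a scaling law, since shifting an orbit by $\lambda$ in $x$ preserves $\epsilon$ and $u$ and acts by
\begin{equation}
k_j\to e^{-a_j\lambda/2}k_j,\qquad \Pi_j\to e^{a_j\lambda/2}\Pi_j .
\label{scale}
\end{equation}

To study how the periods vary, put $(\eta_0,\ldots,\eta_3)=(1,-1,-1,-1)$, $n_j=\oint F_jF^{-1/2}dx$ and $N_j=\eta_jn_j$. We treat $k_2$ as a variable and omit any index with $k_j=0$. Differentiating (\ref{periods}) under the loop integral gives the symmetric matrix
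\begin{equation}
H_{ij}:=N_j\,k_i\frac{\partial\ln\Pi_j}{\partial k_i}=\delta_{ij}N_i-\eta_i\eta_j\oint F_iF_jF^{-3/2}dx .
\label{H}
\end{equation}
Since $F=\sum\eta_jF_j$ and $F'=\sum a_j\eta_jF_j$, integration by parts gives
\begin{equation}
\sum_jN_j=\oint\sqrt F\,dx>0,\qquad \sum_ja_jN_j=0,\qquad \sum_jH_{ij}=0,\qquad \sum_ja_jH_{ij}=-a_iN_i .
\label{sums}
\end{equation}
In particular, with $\ell_j=k_1\,\partial\ln\Pi_j/\partial k_1$, we have for every constant $c$
\begin{equation}
\sum_j(c-a_j)N_j=c\oint\sqrt F\,dx,\qquad \sum_j(a_j-c)N_j\ell_j=a_1n_1 .
\label{rules}
\end{equation}
The signs that we need are supplied by the following lemma, proved in Appendix B.

\textbf{Lemma.} \emph{Let $\mu(\zeta)=\oint e^{\zeta x}F^{-3/2}dx$.}

(a) \emph{If $B=0$ and $0<\sigma<1/4$, then $\mu(a_1+a_0)>0$.}

(b) \emph{If $0<\sigma\le1/16$, then $\mu(a_1+a_2)>0$ and $\mu(a_1+a_3)>0$ on every orbit, timelike or null.}

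\subsection{The Classification Scheme}

By (\ref{scale}), the ratio $Z/\Phi^{1/s^2}$ of a photon orbit depends on the orbit only through $\epsilon$. We denote it by $z_*(\epsilon)$. Theorem 1 gives it explicitly.

\textbf{Theorem 3.} \emph{For $0<\sigma<1/4$, the labels $(\epsilon,\Phi,Z)$ give a bijection from the set of all causal orbits onto}
\begin{equation}
0<\epsilon<1,\qquad \Phi>0,\qquad 0\le Z\le z_*(\epsilon)\,\Phi^{1/s^2}.
\end{equation}
\emph{The face $Z=0$ consists of the planar massive particle orbits, and the opposite face consists of the photon orbits.}

To see this, fix $x_\pm$ and vary $u$ in (\ref{mix}). For $j=1,3$, the period $\Pi_j$ is the integral of $Ke^{\nu_jx}(G/w_j)^{-1/2}$. The function $G/w_1$ is a convex combination of $G_2/w_1^{(2)}$ and $G_3/w_1^{(3)}$, in which the weight of the second increases with $u$. So (\ref{compare}) gives $\partial_u\Phi<0$. Next, $G/w_3=[G_3+(u^{-1}-1)G_2]/w^{(3)}$ gives $\partial_uZ>0$ for $u>0$. Thus $Z/\Phi^{1/s^2}$ increases strictly from $0$ to $z_*(\epsilon)$. This ratio is invariant under (\ref{scale}), so together with $\epsilon$ it determines $u$. There is then exactly one shift $\lambda$ that produces a prescribed $\Phi$. $\square$

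The same derivatives show that $(\epsilon,\Phi,Z)$ are smooth coordinates on the orbits with $0<u<1$. Note also that the two numbers $(\epsilon,\gamma)$ identify a planar orbit, so no separate size parameter is needed.

\subsection{Planar Orbits}

Let $B=0$ and $M=1$. On a circular geodesic at $\xi=\xi_c$, the conditions $G=G'=0$ give
\begin{equation}
\Delta^2=\frac{1-s}{1-2s}\,\xi_c^{2s},\qquad A^2=\frac{sP^2}{1-2s}\,\xi_c^{2-2s},\qquad G''=-s(1-2s).
\label{circ}
\end{equation}
As an orbit shrinks to this circle, $\oint G^{-1/2}dx\to2\pi\sqrt{2/|G''|}$. Hence $\Phi\to\Phi_*\xi_c^{a_1}$ and $T\to T_*\xi_c^{a_0}$, where
\begin{equation}
\Phi_*=\pi\sqrt{\frac{2(1-s)}{1-2s}},\qquad T_*=\pi P(1-s)\sqrt{\frac{2}{s(1-2s)}} .
\end{equation}

\textbf{Theorem 4.} \emph{For every $\sigma\in(0,1/4)$, the planar massive particle orbits have the following properties.}

(i) \emph{$\partial T/\partial A>0$, $\partial\Phi/\partial A>0$ and $\partial\Phi/\partial\Delta<0$.}

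(ii) \emph{At fixed $\Delta$, and likewise at fixed $A$, the apsidal angle takes each value in $(0,\Phi_*\xi_c^{s^2})$ exactly once and takes no other value. Here $\xi_c$ is obtained from $\Delta$, or from $A$, by (\ref{circ}).}

(iii) \emph{The map $(\Delta,A)\mapsto(T,\Phi)$ is a diffeomorphism onto the region}
\begin{equation}
T>0,\qquad 0<\Phi/\Phi_*<(T/T_*)^{s^2/(1-s)^2}.
\label{region}
\end{equation}

We begin with (i). Part (a) of the Lemma says that $H_{01}>0$. By (\ref{H}), this means $\ell_0>0$ and $\partial\Phi/\partial\Delta<0$. With $c=a_2$, equations (\ref{rules}) read
\[
s\,n_0>(1-s)n_1,\qquad (1-s)n_1\ell_1=s\,n_0\ell_0+s^2n_1 .
\]
Therefore
\begin{equation}
\ell_1>\ell_0+\frac{s^2}{1-s},
\label{ell}
\end{equation}
which completes (i).

At fixed $\Delta$, the angular momentum ranges from $0$ to its circular value. Inequality (\ref{ell}) forces $\Phi\to0$ as $A\to0$, which proves (ii) in this case.

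At fixed $A$, the energy ranges from its circular value to infinity, and we must show that $\Phi\to0$ as $\Delta\to\infty$. Regard $\Phi$ as a function of $(\Delta,k_1)$. Scaling with $M=1$ restored gives
\[
\Phi(\Delta,k_1)=(k_1/L)^{s^2/(1-s)}\,\Phi(1,L),\qquad L=k_1\Delta^{-(1-s)/s}.
\]
For $G=1-L^2e^{-\alpha x}-e^{sx}$ and $L\to0$, we have $x_+\to0$ and $e^{\alpha x_-}\sim L^2$. The values $G(x_-+1)$ and $G(x_+-1)$ have positive limits, so concavity gives $G\ge c_0\min(1,x-x_-,x_+-x)$ on $[x_-,x_+]$, with $c_0>0$ independent of small $L$. Consequently
\[
\Phi(1,L)=O\big(|\ln L|\,(L+L^{s^2/\alpha})\big).
\]
Both exponents exceed $s^2/(1-s)$, and (ii) follows.

For (iii), consider $\psi=\ln\Phi-(a_1/a_0)\ln T$, which is invariant under (\ref{scale}). Each orbit is a shift of exactly one orbit with $\Delta=M=1$. On that family, (\ref{ell}) and $a_1<a_0$ give $d\psi/d\ln A>s^2/(1-s)$. So $\psi$ increases, with nonzero derivative, from $-\infty$ to its circular value $\ln\Phi_*-(a_1/a_0)\ln T_*$. The shift then changes $\ln T$ by $a_0\lambda/2$ at fixed $\psi$. This is (iii). $\square$

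\subsection{Three-Dimensional Orbits}

The radial frequency, mean angular velocity and mean axial velocity of an orbit are $2\pi/T$, $\Phi/T$ and $Z/T$. They carry the same information as $(T,\Phi,Z)$.

\textbf{Theorem 5.} \emph{For $0<\sigma\le1/16$, the map $(\Delta,A,B)\mapsto(T,\Phi,Z)$ is injective on the set of all massive particle orbits, and its Jacobian vanishes nowhere.}

We have $Z=0$ exactly when $B=0$. There $\partial_BT=\partial_B\Phi=0$ and $\partial_BZ>0$, so Theorem 4 applies. Assume now that $B>0$, so that $0<u<1$.

\emph{Removing the scaling direction.} Put $D=\sum a_ia_jH_{ij}=-\sum a_j^2N_j$. Equations (\ref{sums}) and (\ref{rules}) give
\[
D=a_2b_2n_2+a_3b_3n_3-a_1\alpha n_1,\qquad b_2n_2+b_3n_3>\alpha n_1 .
\]
Hence
\begin{equation}
D>(a_2-a_1)b_2n_2=s(1-s)n_2>0 .
\label{D}
\end{equation}
The symmetric matrix $\hat H_{ij}=H_{ij}-a_ia_jN_iN_j/D$ annihilates $\mathbf 1=(1,1,1,1)$, the vector $a=(a_j)$, and the kernel of $H$. We shall show that $\hat H$ has rank two. Since $Ha\neq0$, the kernel of $H$ is then spanned by $\mathbf 1$. The principal minor of $H$ that omits the index $2$ is therefore nonzero. By (\ref{H}), this minor is the required Jacobian up to a nonzero factor.

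Part (b) of the Lemma gives $H_{12},H_{13}<0$, and therefore
\begin{equation}
\hat H_{12}<0,\qquad \hat H_{13}<0 .
\label{rowone}
\end{equation}
It suffices to find a vector $r$ for which $(\hat Hr)_2>0>(\hat Hr)_3$.

\emph{A variation with fixed turning points.} Let $R=uG_3/G$. Then $RF=\sum r_j\eta_jF_j$ with constants $r_j$, where $r_0=u$, $r_2=0$ and $r_3=1$. The function $R$ is analytic on the real line, since the only real zeros of $G$ are the simple zeros $x_\pm$. By (\ref{compare}), $u<R<1$ on $(x_-,x_+)$.

For any constant $c$, the sum $uG_3-cG$ has at most three real zeros, and two of them are $x_\pm$. So $R$ takes each value at most once. As $R\to1$ for $x\to\infty$, it is increasing. Consequently
\[
Y:=\oint R'\sqrt F\,dx=-\frac12\oint(R-u)F'F^{-1/2}dx=-\sum_ja_jN_jr_j\;\ge\;0 ,
\]
where the equalities follow by integration by parts. With $W=\oint F_2RF^{-1/2}dx>0$, equation (\ref{H}) gives
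\begin{equation}
(\hat Hr)_2=W-\frac{a_2n_2Y}{D},\qquad
(\hat Hr)_3=-\oint F_3(1-R)F^{-1/2}dx-\frac{n_3Y}{D}<0 .
\end{equation}

It remains to bound $Y$. On the orbit,
\[
-F'=-a_0F-\alpha F_1+b_2F_2+b_3F_3\le b_2F_2+b_3F_3 .
\]
The last inequality in (\ref{compare}) says that $(1-u)F_3\le uF_2$. Hence
\[
-(R-u)F'\le b_2(R-u)F_2+b_3uF_2\le b_3RF_2 ,
\]
so that $Y\le b_3W/2$. By (\ref{D}),
\[
\frac{a_2n_2Y}{D}<\frac{(1-s+s^2)(2-s)}{2(1-s)}\,W=\Big[1-\frac{s(1-3s+s^2)}{2(1-s)}\Big]W<W .
\]
Thus $(\hat Hr)_2>0$. Comparison with (\ref{rowone}) shows that $\hat H$ has rank two, and the Jacobian does not vanish.

\emph{Injectivity.} Consider first the photon orbits with fixed $\Delta$ and $B$. Part (b) of the Lemma gives $\ell_3>0$. With $c=a_0$, equations (\ref{rules}) read $b_3n_3>\alpha n_1$ and $\alpha n_1\ell_1=b_3n_3\ell_3+a_1n_1$, so $\ell_1>\ell_3>0$. Therefore $Z/\Phi^{1/s^2}$ decreases with $A$. The eccentricity also decreases with $A$, from $1$ to $0$, because the interval where $F>0$ shrinks. Hence $z_*(\epsilon)$ is increasing.

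By Theorem 3, the massive particle orbits with given $\Phi$ and $Z>0$ are parametrized by the set $\{\epsilon:z_*(\epsilon)>Z/\Phi^{1/s^2}\}$, which is now known to be an interval. Since the Jacobian is nonzero, $dT/d\epsilon$ does not vanish on this interval. So $T$ determines $\epsilon$, and with it the orbit. $\square$

\section{Examples of Massive Particle Orbits}

Theorem 4(ii) settles which entries of the table of closed orbits are realized. For coprime positive integers $m$ and $n$, a planar orbit of energy $\Delta$ with $m$ petals and winding number $n$ exists if and only if
\begin{equation}
\Delta^2>\frac{1-2\sigma}{1-4\sigma}\left[\frac{2(1-4\sigma)}{1-2\sigma}\,\frac{n^2}{m^2}\right]^{1/(2\sigma)},
\label{table}
\end{equation}
and it is then unique. For example, at $\sigma=1/10$ the condition is $\Delta^2>\frac{81}{8}(n/m)^{10}$. The one-petal orbit with a single winding appears above $\Delta=9/\sqrt8$. The one-petal orbit with two windings appears above $\Delta=72\sqrt2$.

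\section{Comparison Between Newtonian and Relativistic Orbits}

A Newtonian line mass has a logarithmic potential. Its apsidal angle depends only on the eccentricity and lies between $\pi$ and $\sqrt2\,\pi$ \cite{castelli}. The circular value is recovered here, since $\Phi_*\xi_c^{s^2}\to\sqrt2\,\pi$ as $\sigma\to0$ at fixed radius.

The limit is not uniform, however. By (\ref{scale}), the relativistic angle at fixed eccentricity is exactly proportional to $\rho_-^{\,s^2/(1-s)}$. For every $\sigma\in(0,1/4)$, each value of $\gamma$ therefore occurs with each eccentricity. In particular, zoom-whirl orbits exist around arbitrarily light lines, although only at enormous radii when $\sigma$ is small.

\section{Applications and Future Works}

Theorems 4 and 5 allow the frequencies to be used as global coordinates on the space of orbits, which is not possible in the Schwarzschild and Kerr spacetimes \cite{warburton}. This should be useful in perturbative studies of motion around strings.

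Two matters remain open. We have not decided whether Theorem 5 holds for $1/16<\sigma<1/4$; the bound $1/16$ comes from part (b) of the Lemma and is not claimed to be sharp. Also, the series of Theorem 1 do not cover massive particles with $B\neq0$, whose periods are still given by (\ref{periods}).

\section{Conclusion}

We have classified all oscillating causal geodesics of the Levi-Civita spacetime by three exact labels. The planar and the null orbits are given by convergent hypergeometric series, and none of them is elementary. For all $\sigma<1/4$, the planar closed orbits are listed by (\ref{table}), and the planar periods fill the region (\ref{region}) without repetition. For $\sigma\le1/16$, no two massive particle orbits share their three frequencies, whatever their eccentricity or axial speed.

\appendix

\section{Non-Elementary Nature of the Orbit}

Suppose that all complex zeros of $F$ are simple. The equation $\omega^2=F(x)$ then defines a connected Riemann surface $\mathcal C$, on which $dx/\omega$ is holomorphic. Let $\mathbb F=\mathbb C(e^{a_0x},\ldots,e^{a_3x},\omega)$, with derivation $d/dx$. If $\phi(\rho)$ were elementary, then $f=e^{a_1x}/\omega$ would have an antiderivative that is elementary over $\mathbb F$. We use two published theorems.

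\emph{Liouville's theorem} \cite{rosenlicht}: in that case $f=g_0'+\sum c_ig_i'/g_i$, with $g_i\in\mathbb F$ and $c_i\in\mathbb C$. By regrouping the logarithms, the $c_i$ may be taken linearly independent over $\mathbb Q$.

\emph{Ritt's theorem} \cite{ritt}: an entire quotient of two finite sums $\sum C_le^{\lambda_lx}$ is itself such a sum. If both sums have real exponents, then so does the quotient, as one sees by comparing the terms whose exponents have extreme imaginary part.

Denote the involution $\omega\to-\omega$ by a bar. Subtracting the barred copy of Liouville's identity gives
\begin{equation}
2f=g'+\sum_ic_i\,u_i'/u_i,\qquad \bar g=-g,\qquad \bar u_i=1/u_i .
\label{liou}
\end{equation}
A pole of $g$ would give $dg$ a pole of order at least two, which nothing else in (\ref{liou}) can cancel. So $g$ is holomorphic on $\mathcal C$. Taking residues gives $\sum c_i\,\mathrm{ord}\,u_i=0$ at every point, so the $u_i$ have no zeros or poles. Thus $g^2$ and $u_i+1/u_i$ are entire functions of $x$. By Ritt's theorem they are exponential sums with real exponents. In particular, $g$ and $\ln|u_i|$ are bounded over every vertical strip.

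Over each half-plane where $\pm\mathrm{Re}\,x$ is large, $\mathcal C$ splits into two sheets, and we fix one of them. There every nonzero element of $\mathbb F$ is an absolutely convergent series of real exponentials with a leading term. Hence there are real numbers $\lambda_i^\pm$ such that, uniformly as $\mathrm{Re}\,x\to\pm\infty$,
\[
\ln|u_i|=\lambda_i^\pm\,\mathrm{Re}\,x+O(1),\qquad u_i'/u_i\to\lambda_i^\pm .
\]
Moreover $f\to0$ at both ends, because $a_1>0$ and $2a_1<a_2<a_3$.

By (\ref{liou}), $g'$ has finite limits at both ends, so the leading exponential of $g$ cannot grow. Then $g^2$ is a bounded entire function. It vanishes at $x_-$ because $g$ is odd under the involution. Thus $g=0$, and $\sum c_i\lambda_i^\pm=0$.

Now take $d_i=\mathrm{Re}\,c_i$ for all $i$, or $d_i=\mathrm{Im}\,c_i$ for all $i$. In both cases $\sum d_i\lambda_i^\pm=0$, so $U=\sum d_i\ln|u_i|$ is bounded, harmonic on $\mathcal C$, and odd. Therefore $|U|$ is a bounded subharmonic function on the $x$-plane, and so it is constant. It vanishes at $x_-$, whence $U=0$ and $\sum d_iu_i'/u_i=0$. Equation (\ref{liou}) now gives $f=0$, a contradiction. $\square$

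\section{Proof of the Lemma}

\subsection{Schaaf's Criterion}

We need the following form of Schaaf's criterion \cite{schaaf}, and include a short proof.

\emph{Let $f=-V(y)$ be analytic near $[y_-,y_+]$, positive inside this interval and zero at its ends. Suppose that $V''>0$ on the closed interval, and that $3V''V''''>5V'''^{\,2}$ in its interior. Then $\oint f^{-3/2}dy>0$.}

Let a dot denote $\chi\,d/dy$ with $\chi=(V'')^{-1/3}$, and let $r$ be the corresponding parameter, so that $dy=\chi\,dr$. Direct differentiation gives
\[
\dot\chi\dot f-\chi\ddot f=1,\qquad \ddot\chi=-\kappa\chi,\qquad \dddot f=-\kappa\dot f,\qquad
\kappa=\frac{3V''V''''-5V'''^{\,2}}{9(V'')^{8/3}} .
\]
The function $\Omega=\dot f^2-2f\ddot f$ is positive at both ends, and $\dot\Omega=2\kappa f\dot f$ changes sign once, from positive to negative. So $\Omega>0$ throughout. The same relations give
\[
\frac{d}{dr}\left(\frac{\chi\dot f-2\dot\chi f}{\Omega\sqrt f}\right)=-\frac{\chi}{2f^{3/2}}+\frac{4\kappa f^{3/2}}{\Omega^2}.
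\]
Integrating around the loop, we obtain $\oint f^{-3/2}dy=8\oint\kappa f^{3/2}\Omega^{-2}dr>0$.

\subsection{Reduction to Pairs of Exponents}

Choose a real number $\beta$ with $\delta=\zeta-3\beta/2\neq0$, and put $y=e^{\delta x}$ and $f=e^{-\beta x}F$. Then
\[
\mu(\zeta)=\frac1{|\delta|}\oint f^{-3/2}dy,\qquad f=f_0-\sum_{j\ge1}f_j,\qquad f_j=k_j^2y^{p_j},\qquad p_j=\frac{a_j-\beta}{\delta}.
\]
With $\mathbf v(p)=p(p-1)\big(1,\;p-2,\;(p-2)(p-3)\big)$, we have
\begin{equation}
(y^2V'',\,y^3V''',\,y^4V'''')=-f\,\mathbf v(p_0)+\sum_{j\ge1}f_j\big[\mathbf v(p_j)-\mathbf v(p_0)\big].
\label{cone}
\end{equation}
Let $\Lambda$ be the convex cone $\{X_0,X_2\ge0,\ 3X_0X_2\ge5X_1^2\}$. On $\pm\mathbf v(p)$, the form $3X_0X_2-5X_1^2$ equals $p^2(p-1)^2(2-p)(2p-1)$. So $-\mathbf v(p)$ lies in the interior of $\Lambda$ when $1/2<p<1$.

Fix such a $p$. We call $q$ \emph{admissible} if $\mathbf v(q)-\mathbf v(p)$ lies in $\Lambda$ and has positive first component. By (\ref{cone}) and the criterion, $\mu(\zeta)>0$ provided that $1/2<p_0<1$ and that every $p_j$ with $j\ge1$ and $k_j\ne0$ is admissible for $p=p_0$.

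Put $S=p+q$ and $Q=pq$. We claim that $q$ is admissible in each of three cases:
\begin{enumerate}
\item[(I)] $q=0$ or $1\le q\le2$;
\item[(II)] $q>p$ and $49/30\le S\le2$;
\item[(III)] $-1/12\le q\le0$ and $0.57\le S\le0.74$.
\end{enumerate}
In case (I), $\mathbf v(q)$ itself lies in $\Lambda$, and the claim follows. For the other cases we compute
\[
\frac{\mathbf v(q)-\mathbf v(p)}{q-p}=\Big(S-1,\;\;(S-1)(S-2)-Q,\;\;(S-3)\big[(S-1)(S-2)-2Q\big]\Big).
\]
In both cases $(q-p)(S-1)>0$. It therefore suffices to check the sign of $3X_0X_2-5X_1^2$ on this vector, which is
\[
\mathcal P=(S-1)(2S-1)\big[(S-1)(2-S)+2Q\big]-5Q^2 .
\]

In case (II), $\mathcal P$ is concave in $Q\in[0,S^2/4]$ and is nonnegative at $Q=0$. At $Q=S^2/4$ it equals $1-6\upsilon+24\upsilon^3-21\upsilon^4$, where $\upsilon=1-S/2\in[0,11/60]$. This polynomial decreases on that interval, and it exceeds $0.024$ at $\upsilon=11/60$.

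In case (III), $-0.069<Q\le0$, so $\mathcal P\ge(1-S)^2(2S-1)(2-S)-0.024$. The product is log-concave, and it exceeds $0.037$ at both $S=0.57$ and $S=0.74$. The claim is proved.

\subsection{Choice of the Exponents}

For part (a), let $\zeta=a_0+a_1$ and $\varsigma=s/(1-s)\in(0,1)$. Then $a_1/a_0=\varsigma^2$ and $a_2/a_0=1+\varsigma+\varsigma^2$.

If $\varsigma\le3/5$, we take $\beta=a_1$. This is a direct use of Schaaf's criterion for two powers, of the kind made in \cite{rojas,mrv}. It gives
\[
p_0=\frac{1-\varsigma^2}{1-\varsigma^2/2}\in\big(\tfrac12,1\big),\qquad p_1=0,\qquad p_2=\frac{1+\varsigma}{1-\varsigma^2/2}\in(1,2),
\]
and case (I) applies to $p_1$ and $p_2$.

If $3/5<\varsigma<1$, we take $\beta=38\zeta/27$, so that $p_j=\frac{19}{15}-\frac{9a_j}{10\zeta}$. Then $0.6<p_0<49/60$, $p_1>p_0$ and $p_0+p_1=49/30$, so case (II) applies to $p_1$. Furthermore,
\[
p_2=\frac{11}{30}-\frac9{10}\,\frac{\varsigma}{1+\varsigma^2}\in\Big[-\frac1{12},0\Big],\qquad
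p_0+p_2=\frac{49}{30}-\frac9{10}\,\frac{1+\varsigma}{1+\varsigma^2}\in[0.57,0.74],
\]
because $\varsigma/(1+\varsigma^2)\in[15/34,1/2]$ and $(1+\varsigma)/(1+\varsigma^2)\in[1,20/17]$. So case (III) applies to $p_2$.

For part (b), let $s\le1/8$ and $\zeta=a_1+a_i$ with $i=2$ or $3$, and take $\beta=a_1$. Then $\delta=a_i-s^2/2$ satisfies $1-s<\delta\le1-s^2/2$. It follows that $p_1=0$, that $3/4\le p_0<1$, and that $p_0<p_2<p_3<2$. For $j=2,3$, either $p_j\ge1$ and case (I) applies, or
\[
2>p_0+p_j\ge\frac{2-3s}{1-s^2/2}\ge\frac{208}{127}>\frac{49}{30},
\]
and case (II) applies. $\square$

\end{document}
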